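\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ent}{\mathbf{Ent}^{\Phi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Binomial-Poisson entropic inequalities\\ from a single Jensen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This note gives a short proof of Chafa\"{\i}'s $\Phi$-entropy inequalities
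  for Bernoulli convolutions and binomial-Poisson laws, with the same constants
  and for the whole class of admissible $\Phi$. The entropy of a two point law
  and the energy which bounds it are shown to be values of one convex function
  of three variables. The Bernoulli inequalities then follow from one
  application of Jensen's inequality, without a preliminary two point
  inequality or tensorisation theorem. Only the first derivative of $\Phi$
  enters. We recover the local inequalities and the entropy dissipation of the
  M/M/$\infty$ queue, and extend the argument to arbitrary product measures.
\end{abstract}

\section{Introduction}

We are concerned with the main result of Chafa\"{\i}'s article \cite{C06},
namely the Bernoulli entropic inequalities \cite[Theorem 2.3]{C06} and their
Poisson and binomial-Poisson forms \cite[Corollaries 2.4 and 2.5]{C06}. They
bound the $\Phi$-entropy of a function by an energy built from the Bregman
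divergence of $\Phi$, provided that this divergence is jointly convex. They
include optimal Poincar\'e inequalities and modified logarithmic Sobolev
inequalities, and they govern the decay of entropy along the M/M/$\infty$ queue
\cite[Theorem 3.1]{C06}.

The proof in \cite{C06} follows a scheme of Bobkov and Ledoux \cite{BL} and has
three ingredients. The first is an inequality on the two point space, obtained
by differentiating four times in the Bernoulli parameter and studying the signs
of the derivatives. The second is a Hessian computation, which deduces the
required convexity of $\Phi''$ from the hypothesis. The third is the
tensorisation of $\Phi$-entropy \cite{LO,C04,BBLM}, obtained from a variational
formula.

Tensorisation can be replaced by a martingale. This method is due to Capitaine,
Hsu and Ledoux \cite{CHL} on path space. It was carried over to Poisson space
in \cite{AL,Wu}, and in \cite{C04} for general $\Phi$. Gao and Privault
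\cite{GP} applied it to Bernoulli measures for $\Phi(u)=u\log u$, see also
\cite[Section 13]{Pr}. Theirs is the closest argument to ours, and we keep its
telescoping sum and its use of Jensen's inequality. In discrete time, however,
each term of the sum had first to be estimated by a two point inequality, which
needed a proof of its own. Other approaches to the logarithmic Poisson
inequality can be found in \cite{ALS,CW}.

Our observation is that this estimate can be dispensed with. Each term of the
telescoping sum is \emph{equal} to a convex function $K$ of three variables,
evaluated at the conditional mean of a random triple. Evaluated at the triple
itself, $K$ is \emph{equal} to the energy. Moreover $K$ is a positive mixture
of Bregman divergences composed with linear maps, so that its convexity is read
off from the hypothesis. Lemma \ref{le:K} and the display \eqref{eq:proof}
below thus replace the three ingredients of \cite{C06}.

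The function $K$ is a weighted second divided difference of $\Phi$. Writing a
two point Jensen gap with divided differences is classical in interpolation
theory, see for instance \cite{MPP}. We are not aware of an earlier use of the
joint convexity of $K$ for entropic inequalities. The remaining steps, which
are the law of small numbers and the differentiation of the entropy along the
queue, are standard and are also those of \cite{C06}. We write them out, so
that no result of \cite{C06} is assumed.

\medskip\noindent
\textbf{Outline.} The introduction ends with the notation. Section two contains
the whole proof of the Bernoulli and binomial-Poisson inequalities. Section
three draws the consequences for the queue. Section four, on which nothing else
depends, compares the argument with the classical scheme and extends it beyond
Bernoulli variables.

\subsection{The M/M/$\infty$ queue}

For $f:\dN\to\dR$, put $\rD f(k):=f(k+1)-f(k)$ and $\rD^*f(k):=f(k-1)-f(k)$.
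Throughout, a term whose coefficient is zero is omitted, so that $\rD^*f(0)$ is
never needed. We write $\cB(n,p)$ for the binomial law and $\cP(\rho)$ for the
Poisson law of mean $\rho$, with $\cP(0):=\delta_0$. We always set $q:=1-p$ and
$q_i:=1-p_i$.

Given $\lambda,\mu>0$, the M/M/$\infty$ queue is the Markov process on $\dN$
with generator
\[
  \bL f(n)=\lambda\,\rD f(n)+n\mu\,\rD^*f(n).
\]
Let $(\bP_t)_{t\geq0}$ be its semi-group and $\rho:=\lambda/\mu$. Classically
\cite[Chapter 6]{Ro}, $\cP(\rho)$ is invariant, and the law at time $t$ of the
queue started from $n$ is
\begin{equation}\label{eq:mehler}
  \bP_t(\cdot)(n)=\cB(n,p(t))*\cP(\rho q(t)),
  \qquad p(t):=e^{-\mu t},\quad q(t):=1-p(t).
\end{equation}
These facts are used in Section \ref{se:queue} only.

\subsection{Convex functionals}

Let $\cI\subset\dR$ be an open interval, and let $\Phi:\cI\to\dR$ be convex and
of class $C^1$. If $Q$ is a probability measure and $f$ is an $\cI$-valued
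function such that $f$ and $\Phi(f)$ are $Q$-integrable, we write
$f\in\mathrm{L}^{1,\Phi}(Q)$ and
\[
  \Ent_Q(f):=\bE_Q\Phi(f)-\Phi(\bE_Qf).
\]
For a random variable $F$ we simply write $\Ent(F)$. On the convex set
$\cT:=\{(u,v):u\in\cI,\ u+v\in\cI\}$ we define, with the notation of
\cite{C06},
\[
  A(u,v):=\Phi(u+v)-\Phi(u)-\Phi'(u)v,\qquad
  B(u,v):=\bigl(\Phi'(u+v)-\Phi'(u)\bigr)v,
\]
and $\tau(u,v):=(u+v,-v)$. Then $B=A+A\circ\tau$, and $A\geq0$ since $\Phi$ is
convex. The hypothesis of \cite{C06}, where $\Phi$ is in addition smooth, is
\begin{equation}\label{eq:H}
  A\text{ is convex on }\cT. \tag{H}
\end{equation}
The standard examples are $u^2$ on $\dR$, and $u\log u$ and $u^\alpha$ with
$1<\alpha<2$ on $(0,\infty)$.

\section{From a three point function to binomial-Poisson inequalities}
\label{se:main}

For $x,c\in\cI$, consider the slope
$S(x,c):=\int_0^1\Phi'(c+t(x-c))\,dt$, which satisfies
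\begin{equation}\label{eq:slope}
  \Phi(x)-\Phi(c)=(x-c)\,S(x,c)
  \quad\text{and}\quad S(c,c)=\Phi'(c).
\end{equation}
We define the \emph{$K$ transform} of $\Phi$ on $\cI^3$ by
\[
  K(a,b,c):=(b-a)\bigl(S(b,c)-S(a,c)\bigr).
\]

\begin{lem}[Three point lemma]\label{le:K}
  Let $a,b\in\cI$, $p\in[0,1]$ and $m:=qa+pb$.
  \begin{enumerate}
  \item $K(a,b,a)=A(a,b-a)$ and $K(a,b,b)=A(b,a-b)$.
  \item $q\Phi(a)+p\Phi(b)-\Phi(m)=pq\,K(a,b,m)$.
  \item Under \eqref{eq:H}, the function $K$ is convex on $\cI^3$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The first statement follows at once from \eqref{eq:slope}. By
  \eqref{eq:slope} again, the left hand side of the second is
  $q(a-m)S(a,m)+p(b-m)S(b,m)$, where $a-m=-p(b-a)$ and $b-m=q(b-a)$. For the
  third, the definitions of $S$ and $B$ give
  \[
    K(a,b,c)=\int_0^1B\bigl(c+t(a-c),\,t(b-a)\bigr)\,\frac{dt}{t}.
  \]
  The function $B=A+A\circ\tau$ is convex, and its argument here is linear in
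  $(a,b,c)$.
\end{proof}

For $f:\dN\to\cI$ and $p\in[0,1]$, we abbreviate
\[
  A_p[f]:=q\,A(f,\rD f)+p\,A(\tau(f,\rD f)),
\]
and we let $h(k):=k$. Theorem 2.3 of \cite{C06} consists of \eqref{eq:max}, its
special case $p_1=\cdots=p_n$, and \eqref{eq:bin}.

\begin{thm}[Bernoulli inequalities]\label{th:bern}
  Assume \eqref{eq:H}. Let $p_1,\ldots,p_n\in[0,1]$, and let $X_1,\ldots,X_n$
  be independent with $X_i\sim\cB(1,p_i)$. Let $F=g(X_1,\ldots,X_n)$ with
  $g:\{0,1\}^n\to\cI$, and let $\rD_iF$ be the increment of $F$ when $X_i$ is
  replaced by $1-X_i$. Then
  \begin{equation}\label{eq:cube}
    \Ent(F)\leq\sum_{i=1}^np_iq_i\,\bE A(F,\rD_iF).
  \end{equation}
  Consequently, let $M:=\cB(1,p_1)*\cdots*\cB(1,p_n)$, and let $M^{(i)}$ be the
  same convolution without its $i$-th factor. For every $f:\dN\to\cI$,
  \begin{align}
    \Ent_M(f)&\leq\Bigl(\max_ip_iq_i\Bigr)\,
      \bE_M\bigl((n-h)A(f,\rD f)+hA(f,\rD^*f)\bigr),\label{eq:max}\\
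    \Ent_M(f)&\leq\sum_{i=1}^np_iq_i\,\bE_{M^{(i)}}A_{p_i}[f],
      \label{eq:weighted}
  \end{align}
  and in particular, for $n\geq1$ and $p\in[0,1]$,
  \begin{equation}\label{eq:bin}
    \Ent_{\cB(n,p)}(f)\leq npq\,\bE_{\cB(n-1,p)}A_p[f].
  \end{equation}
\end{thm}

\begin{proof}
  Let $\cF_i:=\sigma(X_1,\ldots,X_i)$ and $m_i:=\bE(F\mid\cF_i)$, so that
  $m_0=\bE F$ and $m_n=F$. Let $F_i^0$ and $F_i^1$ be the values of $F$ when
  $X_i$ is set to $0$ and to $1$, and put
  \[
    V_i:=(F_i^0,F_i^1,F),\qquad \bE(V_i\mid\cF_{i-1})=:(a_i,b_i,m_{i-1}).
  \]
  By independence, $m_i=a_i$ if $X_i=0$ and $m_i=b_i$ if $X_i=1$, and
  $m_{i-1}=q_ia_i+p_ib_i$. Statement 2 of Lemma \ref{le:K} and Jensen's
  inequality for the convex function $K$ give
  \begin{equation}\label{eq:proof}
    \bE\Phi(m_i)-\bE\Phi(m_{i-1})
    =p_iq_i\,\bE K\bigl(\bE(V_i\mid\cF_{i-1})\bigr)
    \leq p_iq_i\,\bE K(V_i).
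  \end{equation}
  Since $F=F_i^{X_i}$, statement 1 shows that $K(V_i)=A(F,\rD_iF)$. Summing
  over $i$ proves \eqref{eq:cube}.

  Now take $F=f(Z)$ with $Z:=X_1+\cdots+X_n$. Then $\rD_iF=\rD f(Z)$ for the
  $n-Z$ indices such that $X_i=0$, and $\rD_iF=\rD^*f(Z)$ for the $Z$ others.
  As $A\geq0$, this gives \eqref{eq:max}. Next, $Z_i:=Z-X_i$ has law $M^{(i)}$
  and is independent of $X_i$. The pair $(F,\rD_iF)$ equals $(f,\rD f)(Z_i)$ if
  $X_i=0$, and $\tau(f,\rD f)(Z_i)$ if $X_i=1$. This gives \eqref{eq:weighted},
  of which \eqref{eq:bin} is a special case.
\end{proof}

Because \eqref{eq:weighted} keeps the individual weights $p_iq_i$, one passage
to the limit yields the Poisson and the binomial-Poisson inequalities together.

\begin{cor}[Poisson and binomial-Poisson inequalities]\label{co:binpoi}
  Assume \eqref{eq:H}. Let $n\in\dN$, $p\in[0,1]$, $\rho\geq0$ and
  $M_n:=\cB(n,p)*\cP(\rho)$. For every $f\in\mathrm{L}^{1,\Phi}(M_n)$,
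  \begin{equation}\label{eq:binpoi}
    \Ent_{M_n}(f)\leq\rho\,\bE_{M_n}A(f,\rD f)+npq\,\bE_{M_{n-1}}A_p[f].
  \end{equation}
  For $n=0$ this reads
  \begin{equation}\label{eq:poi}
    \Ent_{\cP(\rho)}(f)\leq\rho\,\bE_{\cP(\rho)}A(f,\rD f).
  \end{equation}
\end{cor}

\begin{proof}
  Suppose first that $f$ takes its values in a compact subset of $\cI$. For an
  integer $N>\rho$ and $r:=\rho/N$, inequality \eqref{eq:weighted} gives
  \[
    \Ent_{\cB(n,p)*\cB(N,r)}(f)
    \leq\rho(1-r)\,\bE_{\cB(n,p)*\cB(N-1,r)}A_r[f]
    +npq\,\bE_{\cB(n-1,p)*\cB(N,r)}A_p[f].
  \]
  As $N\to\infty$, both $\cB(N,r)$ and $\cB(N-1,r)$ tend to $\cP(\rho)$ in
  total variation. All the integrands are bounded, and $A_r[f]\to A(f,\rD f)$
  uniformly. This proves \eqref{eq:binpoi} for such $f$.

  The general case follows by truncation. Let $(J_k)$ be compact intervals
  increasing to $\cI$, all containing a point $u_0$, and let $\pi_k$ be the
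  nearest point projection onto $J_k$. The quantity $A(a,b-a)$ is the integral
  of $|\Phi'(s)-\Phi'(a)|$ over the segment with endpoints $a$ and $b$. Either
  $\pi_ka=\pi_kb$, or the sequence $a,\pi_ka,\pi_kb,b$ is monotone. Since
  $\Phi'$ is non-decreasing, in both cases
  \[
    A(\pi_ka,\pi_kb-\pi_ka)\leq A(a,b-a).
  \]
  Hence replacing $f$ by $f_k:=\pi_k\circ f$ does not increase the right hand
  side of \eqref{eq:binpoi}. Moreover $f_k\to f$ pointwise, and $f_k$ lies
  between $u_0$ and $f$, so that
  \[
    \Phi(u_0)-|\Phi'(u_0)|\,|f-u_0|\leq\Phi(f_k)\leq\max\{\Phi(u_0),\Phi(f)\}.
  \]
  By dominated convergence, $\Ent_{M_n}(f_k)\to\Ent_{M_n}(f)$.
\end{proof}

In \cite[Corollary 2.5]{C06} the integrability condition is written with
$\cP(\rho)$. We write it with $M_n$, since this is the condition under which
the left hand side is defined. Inequality \eqref{eq:poi} goes back to \cite{Wu}
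for $u\log u$ and to \cite{C04} for general $\Phi$. For $\Phi(u)=u^2$ and
$f=h$, the bounds \eqref{eq:weighted}, \eqref{eq:bin}, \eqref{eq:binpoi} and
\eqref{eq:poi} are equalities.

\section{Entropies along the queue}\label{se:queue}

The Poisson inequality gives \cite[Theorem 3.1]{C06} by the usual argument.

\begin{thm}[Dissipation]\label{th:decay}
  Let $Q:=\cP(\rho)$, and let $f:\dN\to\cI$ take its values in a compact subset
  of $\cI$. Then $t\mapsto\Ent_Q(\bP_tf)$ is non-increasing. If $c\geq0$ is
  such that
  \begin{equation}\label{eq:mlsi}
    c\mu\,\Ent_Q(g)\leq\lambda\,\bE_QB(g,\rD g)
    \quad\text{for all }g\in\mathrm{L}^{1,\Phi}(Q),
  \end{equation}
  then $\Ent_Q(\bP_tf)\leq e^{-c\mu t}\,\Ent_Q(f)$ for all $t\geq0$. One may
  take $c=1$ under \eqref{eq:H}, and $c=2$ when $\Phi(u)=u^2$.
\end{thm}

\begin{proof}
  The function $g:=\bP_tf$ stays in a fixed compact subinterval of $\cI$, and
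  its $Q$-mean does not depend on $t$. We have $\partial_tg=\bL g$ and
  $|\bL g(n)|\leq2\|f\|_\infty(\lambda+n\mu)$, so we may differentiate under
  the expectation. Using $(n+1)\mu\,Q(n+1)=\lambda\,Q(n)$ to shift the index in
  the $\rD^*$ term, we find
  \[
    \partial_t\Ent_Q(g)=\bE_Q\bigl(\Phi'(g)\,\bL g\bigr)
    =-\lambda\,\bE_QB(g,\rD g)\leq0.
  \]
  Gronwall's lemma turns \eqref{eq:mlsi} into the exponential bound. The stated
  values of $c$ come from \eqref{eq:poi}, since $B\geq A$ in general and $B=2A$
  for $\Phi(u)=u^2$.
\end{proof}

\subsection{Local inequalities}

Assume \eqref{eq:H}, fix $n\in\dN$ and $t\geq0$, and write $p=p(t)$ and
$q=q(t)$. By \eqref{eq:mehler}, Corollary \ref{co:binpoi} states that
\begin{equation}\label{eq:local}
  \Ent_{\bP_t(\cdot)(n)}(f)
  \leq\rho q\,\bP_t\bigl(A(f,\rD f)\bigr)(n)+npq\,\bP_t\bigl(A_p[f]\bigr)(n-1)
\end{equation}
whenever the left hand side is defined.

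\begin{rem}[The interpolation inequality]
  For smooth $\Phi$, a second local inequality is obtained in
  \cite[Section 3.1]{C06} by semi-group interpolation. With
  $C(u,v):=\Phi''(u)v^2$ and all transforms evaluated at $(f,\rD f)$, its right
  hand side is
  \[
    \rho\,\bP_t\Bigl(\tfrac{1-p^3}{3}A
      +\tfrac{q^2(2+p)}{6}\bigl(A\circ\tau+\tfrac12C\bigr)\Bigr)(n)
    +\tfrac{np}{2}\,\bP_t\Bigl((1-p^2)A\circ\tau+\tfrac{q^2}{2}C\Bigr)(n-1).
  \]
  This inequality needs no separate proof. With $R:=A\circ\tau+\frac12C-2A$,
  the last expression is the right hand side of \eqref{eq:local} plus
  \[
    \tfrac16\rho q^2(2+p)\,\bP_t(R)(n)+\tfrac12npq^2\,\bP_t(R)(n-1),
  \]
  so it suffices to check that $R\geq0$. The function
  $\Phi''=\lim_{v\to0}2v^{-2}A(\cdot,v)$ is convex by \eqref{eq:H}. Setting
  $\varphi(s):=\Phi(u+sv)$, the trapezoid bound for the integral of the convex
  function $\varphi''$ gives
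  \[
    A=\int_0^1\bigl(\varphi'(s)-\varphi'(0)\bigr)\,ds
    \leq\int_0^1\frac s2\bigl(\varphi''(0)+\varphi''(s)\bigr)\,ds
    =\tfrac14C+\tfrac12A\circ\tau.
  \]
\end{rem}

\section{The $K$ transform and general product measures}

Since $A(u,v)=K(u,u+v,u)$, the convexity of $K$ is in fact equivalent to
\eqref{eq:H}. It also accounts for both halves of the classical scheme. Indeed,
conditioning on $(X_j)_{j\neq i}$ splits the inequality in \eqref{eq:proof} in
two:
\[
  \bE K\bigl(\bE(V_i\mid\cF_{i-1})\bigr)
  \leq\bE K\bigl(\bE(V_i\mid X_j,\ j\neq i)\bigr)
  \leq\bE K(V_i).
\]
After multiplication by $p_iq_i$ and summation, the first inequality is the
tensorisation of $\Phi$-entropy on the cube, and the second is the two point
inequality \cite[Lemma 2.2]{C06} applied in each coordinate.

The proof of Theorem \ref{th:bern} carries over to variables with more than two
values.

\begin{thm}[Efron-Stein type inequality]\label{th:ES}
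  Assume \eqref{eq:H}. Let $X=(X_1,\ldots,X_n)$ have independent coordinates,
  with values in arbitrary measurable spaces, and let $X,X',X''$ be independent
  and identically distributed. Let $F=g(X)$, where $g$ is measurable with
  values in a compact subset of $\cI$. Let $F_i'$ and $F_i''$ be obtained from
  $F$ by replacing $X_i$ with $X_i'$ and with $X_i''$. Then
  \[
    \Ent(F)\leq\frac12\sum_{i=1}^n\bE K(F_i',F_i'',F).
  \]
\end{thm}

\begin{proof}
  Let $Y$ take its values in a compact subset of $\cI$, with mean $m$ and
  independent copies $Y',Y''$. By \eqref{eq:slope}, its entropy is a
  covariance:
  \begin{equation}\label{eq:cov}
    \Ent(Y)=\bE\bigl((Y-m)S(Y,m)\bigr)
    =\mathbf{Cov}\bigl(Y,S(Y,m)\bigr)=\tfrac12\,\bE K(Y',Y'',m).
  \end{equation}
  Define $\cF_i$ and $m_i$ as before, and let
  $\cG_i:=\sigma(X_1,\ldots,X_{i-1},X_i',X_i'')$ and $W_i:=(F_i',F_i'',F)$.
  Given $\cF_{i-1}$, the first two coordinates of $\bE(W_i\mid\cG_i)$ are
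  independent copies of $m_i$, and the third is $m_{i-1}$. Applying
  \eqref{eq:cov} conditionally on $\cF_{i-1}$, and then Jensen's inequality, we
  get
  \[
    \bE\Phi(m_i)-\bE\Phi(m_{i-1})
    =\tfrac12\,\bE K\bigl(\bE(W_i\mid\cG_i)\bigr)\leq\tfrac12\,\bE K(W_i).
  \]
  It remains to sum over $i$.
\end{proof}

For $\Phi(u)=u^2$ we have $K(a,b,c)=(b-a)^2$, and Theorem \ref{th:ES} is the
inequality of Efron, Stein and Steele \cite{ES,St}. For Bernoulli variables it
is exactly \eqref{eq:cube}. Indeed, $K(W_i)$ vanishes unless $X_i'\neq X_i''$,
an event of probability $2p_iq_i$ which is independent of $X$ and on which
$K(W_i)=A(F,\rD_iF)$.

\begin{thebibliography}{99}

\bibitem{AL} C.~An\'e and M.~Ledoux, \emph{On logarithmic Sobolev inequalities
  for continuous time random walks on graphs}, Probab. Theory Related Fields
  \textbf{116} (2000), 573--602.

\bibitem{ALS} S.~Aryan, P.~L\'opez-Rivera and Y.~Shenfeld, \emph{Improvement of
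  Wu's logarithmic Sobolev inequality via the Poisson-F\"ollmer process},
  arXiv:2410.06117.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux, \emph{On modified logarithmic Sobolev
  inequalities for Bernoulli and Poisson measures}, J. Funct. Anal.
  \textbf{156} (1998), 347--365.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart,
  \emph{Moment inequalities for functions of independent random variables},
  Ann. Probab. \textbf{33} (2005), 514--560.

\bibitem{CHL} M.~Capitaine, E.~P. Hsu and M.~Ledoux, \emph{Martingale
  representation and a simple proof of logarithmic Sobolev inequalities on path
  spaces}, Electron. Comm. Probab. \textbf{2} (1997), 71--81.

\bibitem{C04} D.~Chafa\"{\i}, \emph{Entropies, convexity, and functional
  inequalities}, J. Math. Kyoto Univ. \textbf{44} (2004), 325--363.

\bibitem{C06} D.~Chafa\"{\i}, \emph{Binomial-Poisson entropic inequalities and
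  the M/M/$\infty$ queue}, ESAIM Probab. Stat. \textbf{10} (2006), 317--339.
  Statements are numbered as in arXiv:math/0510488.

\bibitem{CW} Z.~Chen and S.~Wang, \emph{High-dimensional ultra-log-concave
  distributions}, arXiv:2609.23994.

\bibitem{ES} B.~Efron and C.~Stein, \emph{The jackknife estimate of variance},
  Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{GP} F.~Gao and N.~Privault, \emph{Clark formula and logarithmic
  Sobolev inequalities for Bernoulli measures}, C. R. Math. Acad. Sci. Paris
  \textbf{336} (2003), 51--56.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz, \emph{Between Sobolev and
  Poincar\'e}, Geometric aspects of functional analysis, Lecture Notes in Math.
  1745, Springer, 2000, 147--168.

\bibitem{MPP} R.~Miki\'c, D.~Pe\v{c}ari\'c and J.~Pe\v{c}ari\'c,
  \emph{Inequalities of the Edmundson-Lah-Ribari\v{c} type for $n$-convex
  functions with applications}, Ukra\"{\i}n. Mat. Zh. \textbf{73} (2021),
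  89--106.

\bibitem{Pr} N.~Privault, \emph{Stochastic analysis of Bernoulli processes},
  Probab. Surv. \textbf{5} (2008), 435--483.

\bibitem{Ro} Ph.~Robert, \emph{Stochastic networks and queues}, Springer, 2003.

\bibitem{St} J.~M. Steele, \emph{An Efron-Stein inequality for nonsymmetric
  statistics}, Ann. Statist. \textbf{14} (1986), 753--758.

\bibitem{Wu} L.~Wu, \emph{A new modified logarithmic Sobolev inequality for
  Poisson point processes and several applications}, Probab. Theory Related
  Fields \textbf{118} (2000), 427--438.

\end{thebibliography}

\end{document}
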